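\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bR}{{\mathbb R}}
\begin{document}

\begin{center}
{\bf {\Large {The Range of Universality of the Abelian Superspace Unitary Operator: Yang--Mills--Higgs Theories and Gravity}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\noindent
{\bf Abstract:} Bhanja, Srinivas and Malik found that one superspace (SUSP) unitary operator generates the Becchi-Rouet-Stora-Tyutin (BRST) and anti-BRST transformations of several Abelian models. We determine which gauge theories this same {\it Abelian} operator describes when the ghosts may be redefined, locally in spacetime, and decoupled scalars (spectators) may be added. For any irreducible gauge algebra that closes off shell, it does so, to all orders in the spectators, if and only if the ghosts can be recovered locally from BRST cocycles of ghost number one. For two families of theories we solve this condition completely, with no series expansion. (i) In a Yang--Mills--Higgs theory with compact gauge algebra $\fg$, the operator applies exactly where no non-zero element of $[\fg,\fg]$ fixes the fields, and one spectator suffices. The electroweak vacuum is included and the Georgi--Glashow vacuum is not. (ii) In gravity in dimension $D\ge2$, it applies exactly where there is no Killing parameter of any kind. It therefore describes pure Yang--Mills theory and pure gravity on open dense sets of configurations, but describes Einstein--Maxwell theory nowhere.

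\vskip 0.7cm
\noindent
PACS numbers: 11.15.-q; 11.30.-j; 04.20.Cv\\

\noindent
{\it Keywords}: superfield formalism, (anti-)BRST symmetries, SUSP unitary operator, local Abelianization, Killing parameters, universality

\section{Introduction}

In the superfield approach of Bonora, Pasti and Tonin \cite{BT,BPT}, the BRST and anti-BRST transformations are translations along two Grassmann coordinates $\bar\theta$ and $\theta$. The horizontality condition (HC) fixes the gauge and ghost superfields. In the augmented version of the method, gauge invariant restrictions (GIRs) fix the matter superfields. Both conditions are solved by a gauge transformation depending on $\theta$ and $\bar\theta$, called the SUSP unitary operator.

For quantum electrodynamics (QED), the operator derived in \cite{SBM} is
\begin{equation}\label{U}
U=\exp\,[-i\,\theta\,\bar\cC-i\,\bar\theta\,\cC+\theta\bar\theta\,\cB],
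\end{equation}
where $\cC$, $\bar\cC$ and $\cB$ are the ghost, the anti-ghost and the auxiliary field. Bhanja, Srinivas and Malik \cite{BSM} showed that (\ref{U}) also serves for the rigid rotor and for three two-dimensional Abelian models. They called this property universality, and left non-Abelian and diffeomorphism invariant theories for future study. There are also constructions for Yang--Mills fields \cite{BPT,BShM}, dual-BRST symmetries \cite{dual}, non-Abelian 2-forms \cite{twoform} and diffeomorphisms \cite{Bon,BM}. In each of them the superspace transformation is adapted to the symmetry at hand. They do not tell us how far the operator (\ref{U}) itself reaches.

The question is not empty for a non-Abelian theory, because field-dependent redefinitions of the ghosts change the gauge algebra. The Abelianization theorem \cite{BV,HT} gives commuting generators near a regular point of field space, but in field theory these are generally non-local in spacetime. Global obstructions for finite sets of constraints were studied in \cite{Loran}. Local constructions exist where $D$ scalars can serve as spacetime coordinates \cite{BK,BFR}, or where a group-valued dressing field is available \cite{AFLM}. We know of no earlier necessary and sufficient condition for an Abelianization that is local in spacetime and valid on a prescribed region of field space.

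We obtain such a condition here, and it fixes the range of (\ref{U}). Our results go beyond \cite{BSM} in three ways. First, a single criterion for all irreducible, off-shell closed algebras replaces the list of examples. Second, we find all the field values at which the criterion can be met in Yang--Mills--Higgs theories and in gravity. They include generic configurations of both. Third, we prove that the operator fails at all other field values, even if the redefinition contains derivatives and any number of spectators is added.

The paper is arranged as follows. Sec.~2 describes the theories and their (anti-)BRST symmetries. Sec.~3 shows that (\ref{U}) generates the superfields precisely when the ghosts can be made BRST closed. Sec.~4 gives the general criterion. Secs.~5 and 6 solve it for Yang--Mills--Higgs theories and for gravity. Sec.~7 contains our conclusions.

{\it General Notations and Convention}: We write $s$ and $\bar s$ for the BRST and anti-BRST transformations. They act from the left and commute with $\partial_\mu$. Spacetime is $\bR^D$. A {\it jet} is the list of the values of the fields and all their derivatives at one point. A {\it region} $\cO$ is an open set of jets defined by finitely many of these variables. A {\it local function} on $\cO$ is a smooth function of finitely many jet variables, with no explicit dependence on $x$. A {\it local operator} is a matrix differential operator of finite order whose coefficients are local functions. No equations of motion are used. Regions, and all conditions on jets, refer to the bosonic fields. Fermionic matter does not enter the constructions of Secs.~5 and 6, and is set to zero in the proofs of impossibility.

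\section{Preliminaries: (Anti-)BRST Symmetries}

We begin with fields $\varphi$ whose gauge transformations are $\delta_\epsilon\varphi=R\,\epsilon$. Here $R$ is a local operator and $\epsilon$ has $n$ commuting components. Let the label $a$ run over these components and all their derivatives. Then $\delta_\epsilon=\epsilon^aR_a$, where the $R_a$ are vector fields on jet space, and only finitely many terms contribute on any local function. We assume that $[R_a,R_b]=f^c_{ab}R_c$ with local $f^c_{ab}$, so that $[\delta_\epsilon,\delta_\zeta]=\delta_{f(\epsilon,\zeta)}$. The (anti-)BRST transformations are
\begin{eqnarray}\label{brst}
&&s\varphi=C^aR_a\varphi,\quad sC^c=-\tfrac12f^c_{ab}C^aC^b,\quad s\bar C=iB,\quad sB=0,\nonumber\\
&&\bar s\varphi=\bar C^aR_a\varphi,\quad \bar s\bar C^c=-\tfrac12f^c_{ab}\bar C^a\bar C^b,\nonumber\\
&&\bar sC^c=-iB^c-f^c_{ab}C^a\bar C^b,\quad \bar sB=i\,s\bar s\bar C .
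\end{eqnarray}
We assume $s^2=0$ off shell, with no ghosts for ghosts. This is what we mean by an irreducible, off-shell closed algebra. From (\ref{brst}),
\[
(s\bar s+\bar ss)\varphi=(iB+\bar sC)^cR_c\varphi+C^a\bar C^b[R_a,R_b]\varphi=0,
\]
and $(s\bar s+\bar ss)\bar C=0$ by the definition of $\bar sB$. The models of \cite{BSM} have $f=0$.

A {\it cocycle} is a local operator $\alpha$ for which $\alpha C=\alpha_aC^a$ is annihilated by $s$. This condition reads
\begin{equation}\label{coc}
R_a\alpha_b-R_b\alpha_a=f^c_{ab}\,\alpha_c,\quad\mbox{i.e.}\quad
\delta_\epsilon(\alpha\zeta)-\delta_\zeta(\alpha\epsilon)=\alpha f(\epsilon,\zeta).
\end{equation}

Our first family is Yang--Mills--Higgs theory with a compact connected group $G$. Its Lie algebra is $\fg={\mathfrak z}\oplus\fg'$, where $\mathfrak z$ is the centre and $\fg'=[\fg,\fg]$. For matter fields $\phi$ in any linear representation,
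\begin{equation}\label{ym}
sA_\mu=\partial_\mu C+[A_\mu,C],\qquad s\phi=-C\phi,\qquad sC=-\tfrac12[C,C].
\end{equation}

The second family is gravity in vielbein form, possibly coupled to a theory of the first family. Its ghosts $C=(\xi,\lambda,C_Y)$ belong to diffeomorphisms, local Lorentz transformations and Yang--Mills transformations. With $\pounds_\xi$ the Lie derivative,
\begin{eqnarray}\label{gr}
&&se_\mu=\pounds_\xi e_\mu-\lambda e_\mu,\qquad sA_\mu=\pounds_\xi A_\mu+\partial_\mu C_Y+[A_\mu,C_Y],\nonumber\\
&&s\phi=\xi^\nu\partial_\nu\phi-(\lambda+C_Y)\phi,\qquad s\xi^\mu=\xi^\nu\partial_\nu\xi^\mu,\nonumber\\
&&s\lambda=\xi^\nu\partial_\nu\lambda-\tfrac12[\lambda,\lambda],\qquad sC_Y=\xi^\nu\partial_\nu C_Y-\tfrac12[C_Y,C_Y].
\end{eqnarray}

For both families we use the standard covariant jet coordinates (see \cite[Sec.~3]{BBH} and \cite{Brandt,BBHrep}). Let $T$ denote the independent components of the symmetrized covariant derivatives of the matter fields, the field strength and, in gravity, the Riemann tensor. In gravity these are frame components. Let $S$ denote the symmetrized derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_j}A_{\mu)}$, $j\ge0$, together with the same expressions for $e_\mu$ and the spin connection $\omega_\mu$ in gravity. Put $\hat C=C$ in flat space and
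\[
\hat C=(\xi^\mu e_\mu,\ \lambda+\xi^\mu\omega_\mu,\ C_Y+\xi^\mu A_\mu)
\]
in gravity. The cited result has three parts. The variables $(T,S)$ are coordinates on jet space. The variables $(\hat C,sS)$ are related to the ghosts and their derivatives by an invertible local linear map. Finally,
\begin{equation}\label{cov}
sT=\hat C^a\Delta_aT,
\end{equation}
where $a$ takes only $n$ values and each $\Delta_aT$ is a polynomial in the $T$'s. The {\it order} of $T$ is the order of the highest derivative of an elementary field in it.

A {\it spectator} is a real scalar $\sigma$ that is absent from the classical Lagrangian. It has its own variables $(\eta,\bar\eta,B_\sigma)$, with
\[
s\sigma=\eta,\quad \bar s\sigma=\bar\eta,\quad s\bar\eta=iB_\sigma=-\bar s\eta,
\]
and with their other variations equal to zero. The gauge-fixing term $-is\bar s(\sigma^2/2)=\sigma B_\sigma+i\bar\eta\eta$ sets all four fields to zero algebraically. Spectators thus leave the dynamics unchanged.

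\section{(Anti-)BRST Symmetries: Superfield Approach}

In this section we state what it means for (\ref{U}) to describe a theory. Add $k\ge0$ spectators and include them in $\varphi$ and $C$. An {\it Abelian form} on $\cO$ is a redefinition
\begin{equation}\label{M}
\cC=MC,\qquad s\,\cC=0,
\end{equation}
where $M$ and $M^{-1}$ are local operators, defined on all of $\cO$ and for all values of the spectators. If $M^{-1}$ exists only as a formal power series in the spectators and their derivatives, with local coefficients, we call the Abelian form {\it formal}.

\medskip\noindent
{\bf Result 1.} {\it Given an Abelian form, put $\bar\cC=M\bar C$ and $\cB=-is\bar\cC$. For each component $I=1,\dots,n+k$, define
\begin{equation}\label{Lam}
U^I=e^{-i\Lambda^I},\qquad \Lambda^I=\theta\,\bar\cC^I+\bar\theta\,\cC^I+i\,\theta\bar\theta\,\cB^I ,
\end{equation}
so that every $U^I$ is the operator (\ref{U}). Then the gauge generators $Y(\epsilon)=\delta_{M^{-1}\epsilon}$ commute, and the superfields of $\varphi$, $\cC$ and $\bar\cC$ are
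\begin{equation}\label{sf}
\tilde\varphi=e^{Y(\Lambda)}\varphi,\qquad F=i(\partial_{\bar\theta}U)U^\dagger,\qquad \bar F=i(\partial_\theta U)U^\dagger .
\end{equation}
Conversely, if the superfield of $\cC=MC$ is this $F$, then $s\,\cC=0$.}
\medskip

We note first that $\cB=MB-i(sM)\bar C$. The change from $(C,\bar C,B)$ to $(\cC,\bar\cC,\cB)$ is therefore triangular, local and invertible. Each row of $M$ obeys (\ref{coc}). This gives $\bar s\bar\cC=0$, and also
\begin{eqnarray*}
\bar s\,\cC&=&-iM_aB^a-C^a\bar C^b\,(R_bM_a+f^c_{ab}M_c)\\
&=&-iM_aB^a-C^a\bar C^b\,R_aM_b\;=\;-i\,\cB .
\end{eqnarray*}
Next, $s\cB=0$ because $s^2=0$. The derivation $s\bar s+\bar ss$ vanishes on $\varphi$ and $\bar C$, so $\bar s\cB=is\bar s\bar\cC=0$. Thus (\ref{brst}) becomes
\begin{eqnarray}\label{ab}
&&s\varphi=\cC^aY_a\varphi,\quad s\,\cC=0,\quad s\bar\cC=i\cB,\quad s\cB=0,\nonumber\\
&&\bar s\varphi=\bar\cC^aY_a\varphi,\quad \bar s\bar\cC=0,\quad \bar s\,\cC=-i\cB,\quad \bar s\cB=0 .
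\end{eqnarray}
The relation $0=s^2\varphi=\frac12\cC^a\cC^b[Y_a,Y_b]\varphi$ shows that the $Y_a$ commute. By (\ref{ab}), $s$ and $\bar s$ are then nilpotent and anticommute on all variables.

The superfield of any variable is obtained by applying
\[
e^{\Xi}=1+\theta\bar s+\bar\theta s+\theta\bar\theta\,s\bar s,\qquad \Xi=\theta\bar s+\bar\theta s .
\]
Put $\Lambda_1=\theta\bar\cC+\bar\theta\cC$. Then (\ref{ab}) gives $\Xi\varphi=Y(\Lambda_1)\varphi$ and $\Xi\Lambda_1=2i\theta\bar\theta\cB$. Hence
\[
e^\Xi\varphi=\varphi+Y(\Lambda_1)\varphi+\tfrac12Y(\Lambda_1)^2\varphi+Y(i\theta\bar\theta\cB)\varphi=e^{Y(\Lambda)}\varphi .
\]
Also $e^\Xi\cC=\cC-i\theta\cB=\partial_{\bar\theta}\Lambda$ and $e^\Xi\bar\cC=\bar\cC+i\bar\theta\cB=\partial_\theta\Lambda$. This proves (\ref{sf}). For the converse, $F$ has no term linear in $\bar\theta$, and the coefficient of that term is $s\,\cC$.

The relations of \cite{BSM} are special cases of (\ref{sf}). Let $\tilde d$ be the super exterior derivative. A 1-form $A$ with $sA_\mu=\partial_\mu\cC^I$ has the superconnection $A+i(\tilde dU^I)U^{I\dagger}$, which solves the HC. A field with $s\phi=m\,\cC^I$ has the superfield $\phi+m\Lambda^I$. Gauge invariant functions have superfields independent of $\theta$ and $\bar\theta$, which is the content of the GIRs. As in \cite{BSM}, the operator is always the same and only its action on the fields depends on the model.

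\section{SUSP Unitary Operator: Universality Criterion}

We now decide when an Abelian form exists.

\medskip\noindent
{\bf Result 2.} {\it A theory has a formal Abelian form on $\cO$, with finitely many spectators, if and only if there are a finite column $\alpha$ of cocycles and a local operator $L$ on $\cO$ such that
\begin{equation}\label{crit}
L\,\alpha=1 .
\end{equation}
Suppose further that (\ref{cov}) holds and that $\alpha$ and $L$, written in terms of $\hat C$, are matrices of functions of $T$. Then there is an Abelian form in the strict sense.}
\medskip

For necessity, set the spectators and their ghosts to zero in (\ref{M}). This is compatible with $s$. The first $n$ columns of $M$ then form a column $\alpha$ of cocycles, and the first $n$ rows of $M^{-1}$ give $L$.

The same argument shows that linear redefinitions are no real restriction. Suppose an invertible local change of {\it all} the variables preserves ghost number and makes the new ghosts closed. Setting $\bar C=B=0$, in addition to the spectator variables, is again compatible with $s$. It removes all variables of negative ghost number. The new ghosts are then linear in $C$, and $C$ is linear in them, so (\ref{crit}) follows.

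For sufficiency, let $\alpha$ have $m$ rows and put $P=1-\alpha L$. Then $P^2=P$, $P\alpha=0$ and $LP=0$. Add $m$ spectators $\sigma$, and define $m+n$ closed ghosts by
\begin{equation}\label{constr}
\cC=\begin{pmatrix}\alpha C+s(Pt)\\ s(Lt)\end{pmatrix}
=(M_0+M_1)\begin{pmatrix}C\\ st\end{pmatrix},\qquad
M_0=\begin{pmatrix}\alpha&P\\0&L\end{pmatrix},
\end{equation}
where for the moment $t=\sigma$. The operator $M_1$ comes from the terms $(sP)t$ and $(sL)t$, so it is linear in $t$. Multiplying in either order confirms that
\begin{equation}
M_0^{-1}=\begin{pmatrix}L&0\\P&\alpha\end{pmatrix}.
\end{equation}
The series $\sum_j(-M_0^{-1}M_1)^jM_0^{-1}$ is then the required formal inverse.

Under the further hypothesis, use $\hat C$ in place of $C$. By (\ref{cov}), $M_0$ and $M_1=\sum_jt^jM_{1j}$ are ordinary matrices built from the $T$'s. With $\|\cdot\|$ the Hilbert--Schmidt norm, we now choose
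\begin{equation}\label{width}
t=\frac{w\,\sigma}{\sqrt{1+|\sigma|^2}},\qquad w=\Big(1+\sum_j\|M_0^{-1}M_{1j}\|^2\Big)^{-1/2}.
\end{equation}
The Cauchy--Schwarz inequality gives $\|M_0^{-1}M_1\|<1$, so $M_0+M_1$ is invertible for every $\sigma$. Since $w$ is a positive smooth function of the $T$'s, the map $(\hat C,\eta)\mapsto(\hat C,st)$ is a triangular matrix. Its diagonal blocks are $1$ and the invertible matrix $\partial t/\partial\sigma$. The composite map is thus a strict Abelian form, and Result 2 is proved.

\section{Yang--Mills--Higgs Theories: Universality Aspects}

We next solve (\ref{crit}) for the theories (\ref{ym}). Let $\cO_r$ be the set of jets at which no non-zero element of $\fg'$ annihilates all the tensors $T$ of order at most $r$. These sets are gauge invariant regions, and they increase with $r$.

\medskip\noindent
{\bf Result 3.} {\it
(a) On each $\cO_r$ there is an Abelian form with one spectator.

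(b) A gauge invariant region that admits an Abelian form, even a formal one with any number of spectators, is contained in $\bigcup_r\cO_r$.

(c) If $\fg'\ne0$, a gauge invariant region containing a constant configuration admits no Abelian form without spectators.

(d) Let $D\ge2$ and $r\ge D+\dim\fg'$. The configurations whose jets lie in $\cO_r$ at every point of spacetime contain an open dense set in the Whitney $C^\infty$ topology.}
\medskip

For (a) we need an immersion lemma. It is a case of Gromov's convex integration \cite{Gromov}, and we give a direct proof by corrugations of the kind used by Thurston.

\medskip\noindent
{\bf Lemma.} {\it If $R_1,\dots,R_p$ are pointwise independent vector fields on a manifold $X$, there is a smooth map $\chi:X\to\bR^{p+1}$ for which $R_1\chi,\dots,R_p\chi$ are independent at every point.}
\medskip

Call an $\bR^{p+1}$-valued 1-form $\Omega$ {\it regular} if the vectors $\Omega(R_a)$ are everywhere independent. Their normalized vector product is then a smooth unit normal $\nu$. A regular form exists: take as components $p$ one-forms dual to the $R_a$, and zero. A partition of unity writes it as $\sum_lu_l\,dh_l$. Here the $h_l$ are functions, the $\bR^{p+1}$-valued $u_l$ have compact supports in open sets $W_l$, and the family $\{W_l\}$ is locally finite. We replace these terms by exact ones, one at a time.

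Let $\Omega$ be the current regular form, and let $u\,dh$ be the term to be replaced, with $u$ supported in $W$. Choose a smooth $\kappa\ge0$, compactly supported in $W$, with $\kappa>2|u|$ wherever $u\neq0$. Put
\begin{equation}
\gamma=\frac1N\Big(\tfrac12\,u\sin 2Nh-\kappa\,\nu\cos Nh\Big).
\end{equation}
Then $\Omega-u\,dh+d\gamma=\Omega_\tau+O(1/N)$, evaluated at $\tau=Nh$, where
\begin{equation}\label{corr}
\Omega_\tau=\Omega+\sin\tau\,(\kappa\,\nu-2u\sin\tau)\,dh .
\end{equation}
Suppose $\Omega_\tau(V)=0$ for a combination $V$ of the $R_a$ at some point. The scalar product with $\nu$ gives
\[
\sin\tau\;(Vh)\;(\kappa-2\,\nu\cdot u\,\sin\tau)=0 .
\]
The last factor can vanish only where $u=0$ and $\kappa=0$. In every case the second term of (\ref{corr}) vanishes on $V$. Hence $\Omega(V)=0$ and $V=0$, so $\Omega_\tau$ is regular for all $\tau$.

The support of $\kappa$ and the circle of values of $\tau$ are compact. The form $\Omega-u\,dh+d\gamma$ is therefore regular for large $N$. Near any point only finitely many steps change the form, so the final form is regular. It equals $d\chi$ with $\chi=\sum_l\gamma_l$, which proves the Lemma.

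We now prove (a). Let $X$ be the open set of values of the tensors of order at most $r$ that defines $\cO_r$. A basis of $\fg'$ acts on $X$ by $p=\dim\fg'$ independent vector fields $R_a$. Take $\chi$ from the Lemma, with unit normal $\nu$. As in Hirsch's immersion theory \cite{Hirsch}, we thicken $\chi$ along $\nu$. Define the square matrices
\[
N_0=(R_1\chi,\dots,R_p\chi,\nu),\qquad N_1=(R_1\nu,\dots,R_p\nu,0).
\]
For one spectator $\sigma$, put $t=(1+\|N_0^{-1}N_1\|^2)^{-1/2}\tanh\sigma$. Split the ghost as $C=C_{\mathfrak z}+C'$. The central ghosts $C_{\mathfrak z}$ are already closed. The remaining $p+1$ closed ghosts are
\begin{equation}\label{one}
\cC'=s(\chi+t\,\nu)=(N_0+tN_1)\begin{pmatrix}C'\\ st\end{pmatrix}+\mbox{terms in }C_{\mathfrak z}.
\end{equation}
The matrix $N_0+tN_1$ is invertible and $\partial t/\partial\sigma>0$. Both steps in
\[
(C_{\mathfrak z},C',\eta)\mapsto(C_{\mathfrak z},C',st)\mapsto(C_{\mathfrak z},\cC')
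\]
are thus block triangular and invertible. This proves (a).

For (b) and (c) we transfer cocycles to the group. Constant gauge transformations act on jets from the right, $z\mapsto z\cdot g$, with generators $\delta_K$, $K\in\fg$. Given a cocycle $\beta$ and a jet $z$ in a gauge invariant region, define a 1-form $\hat\beta$ on $G$ by
\begin{equation}\label{hat}
\hat\beta_g(K)=(\beta K)(z\cdot g).
\end{equation}
On the left, $K$ is a left-invariant vector field. On the right, it is a constant gauge parameter. Eq.~(\ref{coc}) says that $d\hat\beta=0$.

Now suppose that $z$ lies in the region but in no $\cO_r$. The subspaces of $\fg'$ that annihilate the tensors of order at most $r$ are non-zero and decrease with $r$. Hence some $K\ne0$ in $\fg'$ annihilates every $T$ at $z$. We pass to the radial gauge $x^\mu A_\mu=0$ by a gauge transformation equal to $1$ at the origin. This keeps $z$ in the region, leaves the values of $T$ unchanged, and sets $S=0$. The constant parameter $K$ now fixes $z$.

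Let $G'$ be the simply connected group with Lie algebra $\fg'$. It is compact by Weyl's theorem. The pull-back of $\hat\beta$ to $G'$ is $dh$ for a bounded function $h$. Since $K$ fixes $z$,
\begin{equation}
\frac{d}{d\tau}\,h(e^{\tau K})=(\beta K)(z)\qquad\mbox{for all }\tau .
\end{equation}
Boundedness forces $(\beta K)(z)=0$. Spacetime derivatives of cocycles are cocycles, so all derivatives of $\alpha K$ vanish at $z$ for every cocycle $\alpha$. Then (\ref{crit}) would give $K=L\alpha K=0$. This contradiction proves (b).

For (c), let $z$ be a constant configuration and suppose there is an Abelian form with $k=0$. At each $z\cdot g$, the operators $M$ and $M^{-1}$ have constant coefficients. Their non-derivative parts are therefore inverse matrices. By (\ref{hat}), the rows of $M$ give $\dim G$ closed 1-forms on $G$ that are independent at every point. A non-zero constant combination of them vanishes nowhere, so it cannot be exact on a compact manifold. Thus the first Betti number of $G$ is at least $\dim G$. That number equals $\dim{\mathfrak z}$, so $\fg'=0$.

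For (d) we use a consequence of Thom's transversality theorem \cite{GG}. If a closed set of finite-order jets is a finite union of submanifolds of codimension greater than $D$, the configurations avoiding it form an open dense set. Let $F_{\mu\nu}$ be the field strength, and consider
\[
\Phi_j=\nabla_0^{\,j}F_{01},\qquad j=0,\dots,q-1,\qquad q=D+p .
\]
The variation $\delta A_1=u\,(x^0)^{j+1}/(j+1)!$ changes $\Phi_j(0)$ by $u$ and leaves the earlier $\Phi$'s unchanged at the origin. So $(\Phi_j)$ is a submersion from jet space to $\fg^q$. Outside $\cO_r$, all the $\Phi_j$ commute with some unit vector $K\in\fg'$. The centralizer of such a $K$ is a proper subspace of $\fg$. These $q$-tuples therefore form a closed semialgebraic set of codimension at least $q-(p-1)=D+1$. This proves (d).

We turn to examples. Consider a vacuum $A_\mu=0$, $\phi={\rm const}$, with unbroken subgroup $H$ and Lie algebra $\mathfrak h$. By (a) and (b), it lies in a gauge invariant region with an Abelian form if and only if ${\mathfrak h}\cap\fg'=0$. This condition implies $[{\mathfrak h},{\mathfrak h}]=0$. For Abelian $\mathfrak h$, the group $\pi_2(G/H)=\ker(\pi_1H\to\pi_1G)$ is free of rank $\dim({\mathfrak h}\cap\fg')$. The condition therefore says that {\it the unbroken algebra is Abelian and the vacuum orbit carries no monopole charge}. It excludes the vacua of quantum chromodynamics and of the Georgi--Glashow model.

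The proof of (a) used only that $X$ is a $G$-manifold on which $\fg'$ acts freely. It applies equally to a group-valued Stueckelberg or Wess--Zumino field. Hence (\ref{U}) also describes the non-Abelian counterparts of the Proca and anomalous models of \cite{BSM}, for all values of the fields.

In the electroweak theory the construction can be written in closed form. Let $s\phi=-(C+\frac i2C_0)\phi$, where $\phi\neq0$ is the Higgs doublet, $C$ is the $su(2)$ ghost and $C_0$ is the hypercharge ghost. With Pauli matrices $\tau_j$, the matrix $Q=e^\sigma(i\tau_2\phi^*,\phi)$ is an invertible quaternion. Define
\begin{equation}
\cC=sQ=(\eta-C)\,Q+\tfrac i2\,C_0\,Q\,\tau_3 .
\end{equation}
The inverse relation is $\eta-C=(\cC-\frac i2C_0Q\tau_3)\,Q^{-1}$, whose trace and traceless parts give $\eta$ and $C$. The four real components of $\cC$, together with $C_0$, are closed. Five copies of (\ref{U}) thus generate all the superfields. In particular $\tilde Q=Q+\Lambda$, just as for an Abelian Stueckelberg field.

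\section{Gravitational Theories: Universality Aspects}

We finally consider (\ref{gr}). A {\it Killing parameter} at a jet $z$ is a non-zero Taylor series $K=(\xi,\lambda,\epsilon_Y)$ for which $\delta_K\varphi$ vanishes to all orders at the point. Let $\cO_r$ now be the region where the matrix $J=(\Delta_aT)$, formed from the tensors of order at most $r$, has rank $n$.

The union of the $\cO_r$ is exactly the set of jets without a Killing parameter. Indeed, by Sec.~2, a Taylor series $K$ is freely specified by the values of $\hat K$ and $\delta_KS$. It is Killing when $\delta_KS=0$ and $\hat K\ne0$ satisfies $\hat K^a\Delta_aT=0$ for all $T$. Such a $\hat K$ exists precisely when the decreasing kernels of the matrices $J$ are all non-zero.

\medskip\noindent
{\bf Result 4.} {\it Let $D\ge2$.

(a) On each $\cO_r$ there is an Abelian form with finitely many spectators.

(b) No region containing a jet with a Killing parameter admits an Abelian form, even a formal one.

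(c) If there is no Yang--Mills sector and $r\ge4D+1$, the configurations whose jets lie in $\cO_r$ at every point contain an open dense set in the Whitney $C^\infty$ topology.}
\medskip

For (a), take the cocycles $sT=J\hat C$ and put $L=(J^{\sf T}J)^{-1}J^{\sf T}$. The strict part of Result 2 applies. Eqs.~(\ref{constr}) and (\ref{width}) give the Abelian form explicitly on all of $\cO_r$, without choosing a set of scalars as coordinates.

For (b), we show that every cocycle $\alpha$ vanishes on Killing parameters. The first step is the usual descent by translations \cite{BDK}. Let $\pi_\mu$ be the constant parameter with $\xi^\nu=\delta^\nu_\mu$ and all other components zero. From (\ref{gr}),
\[
f(\pi_\mu,\epsilon)=-\partial_\mu\epsilon,\qquad \delta_{\pi_\mu}(\alpha\epsilon)=\partial_\mu(\alpha\epsilon)-\alpha\,\partial_\mu\epsilon .
\]
Put $a_\mu=\alpha\pi_\mu$. Then (\ref{coc}) gives
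\begin{equation}\label{desc}
\partial_\mu(\alpha\epsilon)=\delta_\epsilon a_\mu,\qquad \partial_\mu a_\nu=\partial_\nu a_\mu ,
\end{equation}
where the second identity is the case $\epsilon=\pi_\nu$ of the first. The 1-form $a=a_\mu dx^\mu$ is closed for all field configurations. Hence its linearization $a'[v]$ along {\it any} variation $v$ of the fields is closed too.

Let $z$ have a Killing parameter. By Borel's lemma we can represent $z$ by smooth fields whose jets stay in the region for $|x|<2\ell$. Likewise we represent the parameter by a smooth $K$ supported in $|x|<\ell$. The variation $v=\delta_K\varphi$ is supported in $|x|<\ell$ and vanishes to all orders at the origin.

Choose a smooth function $\rho$ of $x/|x|$ that equals $0$ near the positive $x^1$-axis and $1$ near the negative $x^1$-axis. Put
\[
v_+=\rho\,v,\qquad v_-=(1-\rho)\,v .
\]
Both are smooth at the origin, because $v$ vanishes there to all orders. The closed forms $a'[v_\pm]$ have primitives $g_\pm$ on the ball $|x|<2\ell$. These are constant on the shell $\ell\le|x|<2\ell$, which is connected because $D\ge2$. We normalize them to vanish there.

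All derivatives of $v_+$ vanish on the positive half-axis, and all derivatives of $v_-$ vanish on the negative one. So $g_\pm$ is constant along its own half-axis, which gives $g_\pm(0)=0$. By (\ref{desc}), $\alpha K$ and $g_++g_-$ have the same differential. Both vanish on the shell, so they are equal, and
\begin{equation}
(\alpha K)(0)=0 .
\end{equation}
Moreover, $d(\alpha K)=a'[v]$ vanishes to all orders at the origin. Hence $\alpha K$ has zero Taylor series. If (\ref{crit}) held, $K=L\alpha K$ would have zero Taylor series as well. This contradiction proves (b).

For (c), let $\mathcal R$ be the scalar curvature and put $\chi_j=\Box^j{\mathcal R}$ for $j=0,\dots,2D-1$. Vary the vielbein by $\delta e_\mu=u\,e_\mu$, where $u$ is a homogeneous polynomial of degree $2j+3$. At the origin, $\partial_\mu\chi_l$ is unchanged for $l<j$, while
\[
\delta\,\partial_\mu\chi_j=-2(D-1)\,\partial_\mu\Box_0^{\,j+1}u,\qquad \Box_0=g^{\mu\nu}(0)\,\partial_\mu\partial_\nu .
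\]
The operator $\Box_0^{\,j+1}$ maps these polynomials onto the linear ones. The map from jets to the $2D\times D$ matrix $(\partial_\mu\chi_j)$ is therefore a submersion. Matrices of rank less than $D$ form a closed set of codimension $D+1$, stratified by rank. By Thom's theorem, an open dense set of configurations has rank $D$ everywhere.

At a jet of rank $D$, suppose that $\hat K$ annihilates all tensors of order at most $4D+1$. It annihilates the scalars $\chi_j$, so its translation part is zero. It also annihilates the frame components of the gradients $\nabla\chi_j$. These span $\bR^D$, so its Lorentz part is zero. The jet thus lies in $\cO_r$, which proves (c).

Result 4(b) has an unexpected consequence. In Einstein--Maxwell theory, with or without charged fermions, a constant $U(1)$ parameter is Killing at every jet. Hence QED, for which (\ref{U}) was first derived, has no Abelian form on any region once it is coupled to gravity. The assumption $D\ge2$ cannot be dropped. For an einbein $e$ in one dimension, $\cC=e\,\xi$ is an Abelian form, although every configuration has a Killing vector.

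\section{Conclusions}

We have determined the range of the SUSP unitary operator of \cite{BSM}. It is governed by the condition $L\alpha=1$, and the original gauge algebra need not be Abelian. In Yang--Mills--Higgs theories, the only obstruction is a stabilizer in $[\fg,\fg]$. In gravity in two or more dimensions, every Killing parameter is an obstruction, and there are no others. On each region $\cO_r$, one local redefinition turns all the (anti-)BRST transformations into those generated by copies of (\ref{U}).

These are classical, off-shell statements about the gauge algebra. The commuting generators need not integrate to an action of an Abelian group, and the interactions are unchanged. The redefinitions are generally non-polynomial. In flat space they need not be Lorentz covariant if they involve the field strength. Results 3(b) and 4(b) also show that they cannot be extended to the usual perturbative vacua of pure non-Abelian Yang--Mills theory and of gravity.

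Several questions remain open. Outside the covariant setting of (\ref{cov}), we have proved sufficiency only as a formal series in the spectators. We have not found the least number of spectators needed in gravity. It would also be of interest to extend the criterion to reducible and open algebras, and to the dual-BRST operator of \cite{dual}.

\end{document}
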